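\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\newcommand{\g}{\mathfrak g}
\newcommand{\tot}{{\rm tot}}

\title{Spectrum of the $osp(1|2)$ Gaudin magnet\\ with non-diagonal boundary terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all non-diagonal solutions of the classical reflection equation for the trigonometric $osp(1|2)$ $r$-matrix, together with all the boundary fields, even or odd, that they admit. Triangular solutions reduce to the periodic magnet. The remaining magnets are solved for arbitrary spins and inhomogeneities. Their joint spectrum, with multiplicities, is given by the second order differential equations of an explicit family which have no logarithms at the sites. For even fields we obtain an off-shell Bethe equation and prove generic completeness. For generic odd fields the differential equation is of Bessel type and there are no Bethe roots, but every eigenspace is a line, which we give by a determinant. The spectrum is real and simple in an explicit domain. We also construct fundamental systems of solutions of the corresponding Knizhnik--Zamolodchikov equations.
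\end{abstract}

\section{Introduction}

Many solvable models of statistical mechanics and two-dimensional field theory are built from a solution ${\cal R}(u)$ of the Yang--Baxter equation. When ${\cal R}=1+\eta\, r(u)+O(\eta^2)$, the first order term defines the commuting Hamiltonians $\sum_{b\neq a}r_{ab}(z_a-z_b)$ of a Gaudin magnet \cite{G}. The same operators are the coefficients of the Knizhnik--Zamolodchikov (KZ) equations \cite{KZ}. Babujian and Flume \cite{BF} connected the two problems through the off-shell Bethe equation, in which the unwanted terms are retained. Setting these terms to zero gives eigenvectors, while integrating over the rapidities gives the KZ solutions of Schechtman and Varchenko \cite{SV}.

For the periodic $osp(1|2)$ magnet this was done by Lima-Santos and Utiel \cite{LSU} and by Kulish and Manojlovi\'c \cite{KM}. The latter authors noticed that the Bethe eigenvalues agree with those of the $sl(2)$ magnet with integer spins. The Bethe equations were related to differential operators in \cite{Z,LM}. For ordinary Lie algebras, monodromy-free differential operators describe the whole spectrum \cite{MTV,FFR}. Recent results on unitarizable $gl(m|n)$ modules are in \cite{CCL}.

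Boundaries are introduced by means of $K$-matrices \cite{Sk}. The resulting Gaudin magnets were studied in \cite{Hi}, and Skrypnyk \cite{Skr} showed how to define them, with their external fields, directly from the classical reflection equation. Non-diagonal boundaries have been treated for the XXZ magnet \cite{YZG,Cr} and for the Izergin--Korepin chain and magnet \cite{Hao,Xu}. Lukyanenko, Isaac and Links \cite{LIL} observed that a change of variables turns the diagonal open $sl(2)$ magnet into a periodic one.

The open $osp(1|2)$ magnet was studied by Lima-Santos \cite{LS}. He derived the off-shell equation and integral KZ solutions for three diagonal $K$-matrices and the fundamental representation. Completeness was not addressed there, and the extension to the non-diagonal $K$-matrices of \cite{LS2} was left as an open problem. We know of no later solution for this magnet.

In this paper we solve that problem at the quasi-classical level, for arbitrary spins. We classify the commuting Hamiltonians with non-diagonal $K$-matrix which have the structure found in \cite{LS}. Among them is a family with a fermionic boundary field, whose spectrum cannot be written in terms of finitely many roots of the usual Bethe equations. Our main result, stated at the end of Section 5, gives the whole spectrum for every non-triangular $K$-matrix and all values of the boundary fields. The description by differential equations and the use of a Hermitian model for reality follow the ideas of \cite{MTV,FFR}. The only result on $osp(1|2)$ magnets that we quote is the periodic off-shell identity of \cite{KM}.

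The paper is arranged as follows. Section 2 presents the $r$-matrix and its $K$-matrices. In Section 3 we bring the Hamiltonians to a normal form. Section 4 contains the off-shell equation, Section 5 the spectrum and Section 6 the KZ solutions. Section 7 concludes. Two computations are left to the appendices.

\section{The model}

The superalgebra $\g=osp(1|2)$ has even generators $h,E,F$ and odd generators $e,f$, with
\begin{equation}
[h,e]=e,\qquad [h,f]=-f,\qquad \{e,f\}=h,\qquad E=e^2,\qquad F=f^2 .
\end{equation}
It follows that $[E,f]=-e$, $[F,e]=f$ and $[F,E]=h$. In the notation of \cite{LS}, $h=2H$, $e=2V^+$ and $f=-2V^-$.

The Verma module $M_\lambda$ has the basis $f^jv$, $j\ge0$, where $ev=0$ and $hv=\lambda v$. For a positive integer $m$, the module $M_m$ has the irreducible quotient $V_m$, of spin $m/2$, with basis $f^jv$, $0\le j\le 2m$. The Casimir element $C=h^2+h+2fe-4FE$ equals $m(m+1)$ on $V_m$. The space of states is the graded tensor product
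\begin{equation}
V=V_{m_1}\otimes\cdots\otimes V_{m_N},\qquad D=\dim V=\prod_a(2m_a+1),\qquad \Delta_a=m_a(m_a+1).
\end{equation}
Odd generators at different sites anticommute. We write $h_V=\sum_{a=1}^Nh_a$, and likewise $f_V$ and $F_V=f_V^2$.

The invariant tensor is $\Omega=\Omega^0+\Omega^++\Omega^-$, where
\begin{equation}
\Omega^0=h\otimes h,\qquad \Omega^+=-e\otimes f-2E\otimes F,\qquad \Omega^-=f\otimes e-2F\otimes E .
\end{equation}
The classical $r$-matrix of the model is
\begin{equation}
r(u)=\coth u\;\Omega+\Omega^--\Omega^+,\qquad r_{21}(u)=-r(-u).
\end{equation}

The automorphism group of $\g$ is $SL_2$. We describe its elements by their action on the pair $(e,f)$, on which
\[
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The group also acts on each $V_m$. A dot denotes the adjoint action, and an index shows the tensor factor on which it acts.

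A classical $K$-matrix is a meromorphic function $K(u)\in SL_2$ satisfying the first order term of the reflection equation,
\begin{equation}\label{RE}
R(u,v)=K_2(v)\cdot R(u,-v),\qquad R(u,v):=r(u-v)+K_1(u)\cdot r_{21}(u+v).
\end{equation}
This equation is preserved by conjugation with constant diagonal matrices. It is also preserved by $K(u)\mapsto{\sf w}K(-u){\sf w}^{-1}$, where ${\sf w}=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Put $x=e^{2u}$. Appendix A shows that, up to these symmetries, a non-diagonal solution is either
\begin{equation}\label{K}
K(u)=\begin{pmatrix}1-\varphi&\varphi\\-\varphi&1+\varphi\end{pmatrix}=e^{-\varphi(h+E+F)},\qquad
\varphi(u)=\frac{\sinh2u}{\cosh2u+\alpha},\qquad\alpha\in\mathbb C,
\end{equation}
or the triangular matrix
\begin{equation}\label{Ktr}
K(u)=e^{-\beta(x-x^{-1})F},\qquad\beta\ne0 .
\end{equation}
That both are solutions is proved in the next section. In the fundamental representation, the four entries of (\ref{K}) occupy the corners of a $3\times3$ matrix with central entry $1$. This is the pattern called type II in \cite{LS2}.

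\section{The Gaudin Hamiltonians}

Let $\sym$ denote the graded symmetrized product of the two factors of a tensor. It annihilates antisymmetric tensors, and $\sym\Omega^\pm=(C-h^2)/2$. We consider the operators
\begin{equation}\label{G}
G_a=M_a(z_a)+\sum_{b\ne a}R_{ab}(z_a,z_b)+\sym_a\big(K_1(z_a)\cdot r_{21}(2z_a)\big),
\end{equation}
where the boundary field $M(u)$ is a meromorphic function with values in $\g$. This is the structure obtained in \cite{LS} from the double-row transfer matrix, with a bare sum, a reflected sum and a term linear in the generators. We allow $M$ to have an odd part.

For the matrix (\ref{K}) we assume only the conditions under which the two-site and reflected terms are defined:
\begin{equation}\label{reg}
\sinh(z_a\pm z_b)\neq0\quad(a\ne b),\qquad\sinh2z_a\neq0,\qquad\cosh2z_a\neq-\alpha .
\end{equation}

\subsection{A change of gauge}

Introduce
\begin{equation}
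t(u)=\frac1{x+x^{-1}+2\alpha},\qquad \gamma(u)=\frac{1+\varphi}2=(x+\alpha)t,\qquad g(u)=e^{-E}e^{-\gamma F}.
\end{equation}
Then $K(u)=g(u)g(-u)^{-1}$ and $\gamma^2=\gamma-\alpha t+(\alpha^2-1)t^2$. We write $\dot t=dt/du$, and primes mark values at $v$. We claim that
\begin{gather}
R(u,v)=\dot t\;g_1(u)g_2(v)\cdot A(t,t'),\label{gauge}\\
A(t,t')=\frac{\Omega}{t-t'}-\frac{\Omega^+}{t}+\delta\,t'F\otimes F,\qquad \delta=2(1-\alpha^2).\nonumber
\end{gather}

Fix a generic $u$. Both sides are rational in $x'$, and both have the principal parts $\Omega/(u-v)$ and $K_1(u)\cdot\Omega/(u+v)$ at $v=\pm u$.

The right side could also be singular at $t'=\infty$. Write $A=\sum_cA_c\otimes c$, where $c=E,e,h,f,F$. The action of $e^{-\gamma'F}$ on the second factor changes the five components into
\begin{equation}\label{comp}
A_E,\quad A_e,\quad A_h-\gamma'A_E,\quad A_f-\gamma'A_e,\quad A_F-2\gamma'A_h+\gamma'^2A_E .
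\end{equation}
Here $A_E=-2F/(t-t')$, $A_e$ and $A_h$ are $O(1/t')$, $A_f=O(1)$ and $\gamma'=O(t')$. The first four expressions are therefore bounded. The last equals $(\delta+2\alpha^2-2)t'F+O(1)$, which is bounded as well.

At $x'=0$ and $x'=\infty$ we have $A=(\Omega^0+\Omega^-)/t$, while $g(v)$ equals $e^{-E}$ and ${\sf w}e^{E}$, respectively. Thus the second factor of the right side lies in $\langle h,e,E\rangle$ at $x'=0$ and in $\langle h,f,F\rangle$ at $x'=\infty$, and the two $h$-components are opposite. The left side has the same property, since its values at these points are $(1-K_1)\cdot(\Omega^0+2\Omega^-)$ and $(K_1-1)\cdot(\Omega^0+2\Omega^+)$. The difference of the two sides is a constant with this property, so it vanishes.

This proves (\ref{gauge}). Since $t(-v)=t(v)$, it also proves (\ref{RE}).

Now take the constant term of (\ref{gauge}) at $v=u$ and apply $\sym$. The terms $\Omega^--\Omega^+$ and $[(g^{-1}\dot g)_2,\Omega]$ are antisymmetric and drop out. Put $t_a=t(z_a)$ and $\Gamma=\prod_ag_a(z_a)$, and write $M=\dot t\,g\cdot b(t)$. We obtain
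\begin{gather}
\Gamma^{-1}G_a\Gamma=\dot t_aH_a+\frac{\Delta_a\ddot t_a}{2\dot t_a},\label{GH}\\
H_a=\sum_{b\neq a}A_{ab}(t_a,t_b)+\frac{h_a^2-\Delta_a}{2t_a}+\delta t_aF_a^2+b_a(t_a).\nonumber
\end{gather}
By (\ref{reg}), the $t_a$ are finite, distinct and non-zero, and $\dot t_a\ne0$.

\subsection{The boundary fields}

Consider the fields
\begin{equation}\label{b}
b(t)=\frac{(\lambda+\frac12)h+se-2s^2E}{t}+\chi F,\qquad \delta s=0,
\end{equation}
with complex parameters $\lambda,\chi,s$. An odd term is thus present only for $\alpha=\pm1$. Putting $\xi=\sum_at_aF_a$, we can write
\begin{gather}
H_a=H_a^0+F_a(\chi+\delta\xi),\label{H}\\
H_a^0=\sum_{b\ne a}\frac{\Omega_{ab}}{t_a-t_b}+\frac{\lambda h_a+(s-f_V)e_a-2(s^2-F_V)E_a}{t_a}.\nonumber
\end{gather}

To see that these operators commute, add a site $a=0$ at $t_0=0$, carrying $M_\lambda$, and put $m_0=\lambda$. For any even $\zeta\in\g$ the periodic Hamiltonians
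\begin{equation}\label{Hper}
\hat H_a=\zeta_a+\sum_{b=0,\,b\ne a}^N\frac{\Omega_{ab}}{t_a-t_b},\qquad a=0,\dots,N,
\end{equation}
commute on $M_\lambda\otimes V$. For $\zeta=\chi F$ they also commute with $f_\tot=f_0+f_V$.

Identify $V$ with $v\otimes V$. Then $M_\lambda\otimes V=\bigoplus_{j\geq0}f_\tot^jV$, so the quotient by the image of $f_\tot-s$ is identified with $V$. We denote the class of a vector $\phi$ by $[\phi]\in V$. It is computed by the rules
\[
[f_0\phi]=[(s-f_V)\phi],\qquad [F_0\phi]=[(s^2-F_V)\phi].
\]
For $\phi\in V$ we have $\Omega_{a0}\phi=(\lambda h_a+f_0e_a-2F_0E_a)\phi$. Hence $\hat H_a$ induces on the quotient precisely the operator (\ref{H}) with $\delta=0$. This proves commutativity for $\delta=0$.

Next let $s=0$. With $\zeta=0$, invariance of $\Omega$ gives
\[
[\hat H_a,\xi]=\sum_{b\ne a}(f_af_b+2h_aF_b-2F_ah_b)=F_a(1-2h_\tot)-f_\tot f_a+2F_\tot h_a .
\]
On the quotient this becomes $[H_a^0,\xi]=F_a(1-2\lambda-2h_V)$. Let $(\lambda+h_V)\phi=\nu\phi$. Since $\xi$ lowers the weight by $2$, every power series $p$ in the nilpotent operator $\xi$ satisfies
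\begin{equation}\label{dress}
H_a\,p(\xi)\phi=p(\xi)H_a^0\phi+F_a\big[2\xi p''+(1-2\nu)p'+(\chi+\delta\xi)p\big]\phi .
\end{equation}
For $\lambda\notin\mathbb Z+\frac12$ there is a unique series $p_\nu$ with $p_\nu(0)=1$ which annuls the bracket. For $\sigma^2=\alpha^2-1\neq0$ it is the Kummer function
\begin{equation}\label{kummer}
p_\nu(\xi)=e^{-\sigma\xi}\,{}_1F_1\Big(\frac14-\frac\nu2-\frac{\chi}{4\sigma};\ \frac12-\nu;\ 2\sigma\xi\Big).
\end{equation}
Let ${\cal P}$ act as $p_\nu(\xi)$ on each weight space. It is invertible, and
\begin{equation}\label{P}
H_a{\cal P}={\cal P}H_a^0\qquad(s=0).
\end{equation}
So the $H_a$ commute for $s=0$, first for generic $\lambda$ and then for all $\lambda$ by continuity.

The converse is proved in Appendix A. We have arrived at the following classification.

\medskip\noindent{\it For the matrix (\ref{K}), the operators (\ref{G}) commute for all $N$, all spins and all inhomogeneities if and only if the boundary field is given by (\ref{b}).}

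\subsection{The triangular solution}

For the matrix (\ref{Ktr}), formula (\ref{gauge}) holds with
\[
t=x+x^{-1},\qquad g=e^{-\beta xF},\qquad A=\frac{\Omega}{t-t'}+\beta F\otimes h .
\]
Indeed, with $\gamma'=\beta x'$ the expressions (\ref{comp}) tend to $(0,0,\beta F,0,0)$ at $x'=0$. At $x'=\infty$ they are bounded, and the first three tend to $(0,0,-\beta F)$. The preceding argument therefore applies.

By Appendix A, $b$ must be a constant combination of $h$ and $F$, and so
\[
H_a=\mu h_a+\sum_{b\neq a}\frac{\Omega_{ab}}{t_a-t_b}+F_a(\chi+\beta h_V).
\]
These operators commute, because they do so when $\chi+\beta h_V$ is replaced by any number, and $h_V$ commutes with the first two terms. The last term lowers the weight. Hence the spectrum is that of the periodic magnet with twist $\mu h$, as happens for the Jordanian $sl(2)$ magnet \cite{CMS}. From now on $K$ is the matrix (\ref{K}).

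\section{The off-shell Gaudin equation}

Given numbers $x_1,\dots,x_n$, let $W$ be the antisymmetric matrix with entries $W_{jl}=(x_j+x_l)/(x_j-x_l)$. When $n$ is odd we border it by a last column of ones and the corresponding row. Put
\begin{equation}
\omega(x_1,\dots,x_n)=\frac{{\rm Pf}\,W}{x_1\cdots x_n},\qquad\omega(\emptyset)=1 .
\end{equation}
Expand the Pfaffian along its first row and write $W_{1j}=1+2x_j/(x_1-x_j)$. For even $n$, the ones sum to the bordered Pfaffian of $x_2,\dots,x_n$. For odd $n$ they sum to zero, and the border supplies the Pfaffian of $x_2,\dots,x_n$. In both cases
\begin{equation}\label{rec}
x_1\,\omega=\omega(\hat x_1)+2\sum_{j=2}^n\frac{(-1)^j}{x_1-x_j}\,\omega(\hat x_1,\hat x_j),
\end{equation}
where a hat marks an omitted argument.

The periodic Bethe vector with rapidities $w_1,\dots,w_n$ is
\begin{equation}\label{Phi}
\Phi_n=\sum_{I_0\sqcup\dots\sqcup I_N=\{1,\dots,n\}}{\rm sgn}(I)\prod_{a=0}^N\omega(w_j-t_a:j\in I_a)\;f_0^{|I_0|}\cdots f_N^{|I_N|}|0\rangle .
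\end{equation}
Here $|0\rangle$ is the product of the highest vectors, and ${\rm sgn}(I)$ is the sign of the shuffle. Let $\Phi_n^{a,j}$ be the part of this sum in which $j\in I_a$. By (\ref{rec}),
\[
\Phi_n^{a,1}=\frac1{w_1-t_a}\Big(f_a\Phi_{n-1}(\hat w_1)+2F_a\sum_{j=2}^n\frac{(-1)^j}{w_1-w_j}\Phi_{n-2}(\hat w_1,\hat w_j)\Big).
\]
Summing over $a$ gives the recursion which defines the Bethe vectors in \cite{KM}. Two identities can be read off from (\ref{Phi}):
\begin{equation}\label{easy}
h_a\Phi_n=m_a\Phi_n-\sum_j\Phi_n^{a,j},\qquad
\frac{\partial\Phi_n}{\partial t_a}=-\sum_j\frac{\partial\Phi_n^{a,j}}{\partial w_j}.
\end{equation}

Define
\begin{multline}\label{S}
S=\sum_{0\le a<b}m_am_b\log(t_a-t_b)-\sum_{a\geq0,\,j}m_a\log(w_j-t_a)\\
+\sum_{j<l}\log(w_j-w_l)+\mu\Big(\sum_{a\geq0}m_at_a-\sum_jw_j\Big).
\end{multline}
For $\zeta=\mu h$ and arbitrary highest weights,
\begin{equation}\label{offper}
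\hat H_a\Phi_n=\frac{\partial S}{\partial t_a}\Phi_n+\sum_{j=1}^n\frac{\partial S}{\partial w_j}\Phi_n^{a,j}.
\end{equation}
For $\mu=0$ this is the result of Kulish and Manojlovi\'c \cite[Lemma 3.6]{KM}, applied to the vacuum, after taking the residue at $t_a$. Their generators $h,v^+,v^-$ correspond to our $-h,f,e$. The terms containing $\mu$ follow from the first identity in (\ref{easy}).

We return to the open magnet, with $\mu=0$, and suppose that $\chi s=0$. If $s=0$ we assume $\lambda\notin\mathbb Z+\frac12$. If $s\neq0$ then $\chi=\delta=0$, and we put ${\cal P}=1$. Taking classes in (\ref{offper}) and using (\ref{P}), we obtain the off-shell equation
\begin{equation}\label{off}
H_a\,{\cal P}[\Phi_n]=\frac{\partial S}{\partial t_a}\,{\cal P}[\Phi_n]+\sum_{j=1}^n\frac{\partial S}{\partial w_j}\,{\cal P}[\Phi_n^{a,j}].
\end{equation}
The unwanted terms vanish on the solutions of the Bethe equations
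\begin{equation}\label{BE}
\frac\lambda{w_j}+\sum_{a=1}^N\frac{m_a}{w_j-t_a}=\sum_{l\ne j}\frac1{w_j-w_l}.
\end{equation}

To prove completeness, choose integers $0\le n_a\le2m_a$ for $a=1,\dots,N$, and place $n_a$ rapidities at the points $w_j=t_a+x_j/\mu_a$, where $\mu_a=\lambda/t_a$. As $\lambda\to\infty$, the equations (\ref{BE}) decouple into the one-site systems
\begin{equation}\label{one}
\sum_{l\neq j}\frac1{x_j-x_l}=1+\frac{m_a}{x_j}.
\end{equation}
Appendix B shows that each system has a unique solution up to ordering, and that $\omega\ne0$ at this solution. An isolated zero of $n$ holomorphic equations in $n$ unknowns survives a small perturbation. Hence (\ref{BE}) has a nearby solution for all large $|\lambda|$.

In (\ref{Phi}), the term which assigns every rapidity to its own site is of order $\lambda^n$. Each rapidity assigned elsewhere contributes at most $|\lambda|^{1/2}$ instead of $|\lambda|$. Consequently $\lambda^{-n}[\Phi_n]$ tends to a non-zero multiple of $f_1^{n_1}\cdots f_N^{n_N}|0\rangle$, and these limits form a basis of $V$. The set of $\lambda$ for which on-shell vectors $[\Phi_n]$ span $V$ is constructible and contains all large $\lambda$. Its complement is therefore finite.

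\medskip\noindent{\it If $\chi s=0$, the on-shell vectors $\Gamma{\cal P}[\Phi_n]$ contain a basis of joint eigenvectors of the $G_a$ for all but finitely many of the values of $\lambda$ allowed in (\ref{off}).}
\medskip

The same argument applies to the periodic magnet with finite-dimensional modules at all $N+1$ sites, with $\mu_a=\mu$. It gives a basis of Bethe eigenvectors for all large $|\mu|$.

\section{The spectrum}

We now allow all the fields (\ref{b}), and put $k=\chi s^2$. To $\varepsilon\in\mathbb C^N$ we attach the differential equation
\begin{equation}\label{ode}
y''=Ty,\qquad T(t)=\frac{\lambda(\lambda+1)}{t^2}+\frac{2k}t+\sum_{a=1}^N\Big[\frac{\Delta_a}{(t-t_a)^2}+\frac{2\varepsilon_a}{t-t_a}-\frac{2\varepsilon_a}{t}\Big].
\end{equation}
In this section primes denote derivatives in $t$.

Near $t_a$ put $z=t-t_a$ and $m=m_a$, and expand $T=\Delta_az^{-2}+\sum_{j\ge-1}T_jz^j$. Starting from $c_0=1$, define
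\begin{equation}\label{Pa}
c_n=\frac{\sum_{j=1}^nT_{j-2}\,c_{n-j}}{n(n-2m-1)}\quad(1\le n\le2m),\qquad
P_a(\varepsilon)=\sum_{j=1}^{2m+1}T_{j-2}\,c_{2m+1-j}.
\end{equation}
By the Frobenius method, $P_a=0$ if and only if there is a local solution $y_a=z^{-m}(1+O(z))$ without logarithm. Equivalently, the monodromy at $t_a$ is trivial.

Every $T_j$ is affine in $\varepsilon$, and $T_{-1}=2\varepsilon_a$. Hence $P_a$ is a non-zero numerical multiple of $\varepsilon_a^{2m_a+1}$, plus terms of lower total degree. It follows that
\begin{equation}
{\cal A}=\mathbb C[\varepsilon_1,\dots,\varepsilon_N]/(P_1,\dots,P_N)
\end{equation}
has the basis $\prod_a\varepsilon_a^{n_a}$, $0\le n_a\le2m_a$. Thus $\dim{\cal A}=D$ for all values of the parameters.

\subsection{Eigenvalues and multiplicities}

We first show that
\begin{equation}\label{PH}
P_a(H_1,\dots,H_N)=0,\qquad a=1,\dots,N .
\end{equation}

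Consider (\ref{Hper}) with finite-dimensional modules at all sites. Let $\pm\mu$ be the eigenvalues of $\zeta$ on the pair $(e,f)$. Define $\hat P_a$ by (\ref{Pa}) for the potential
\[
\hat T=\mu^2+\sum_{a=0}^N\Big[\frac{m_a(m_a+1)}{(t-t_a)^2}+\frac{2\varepsilon_a}{t-t_a}\Big].
\]
Let $\zeta=\mu h$, and let $w$ solve $\partial S/\partial w_j=0$. Comparing poles, we see that
\[
y=e^{-\mu t}\prod_j(t-w_j)\prod_a(t-t_a)^{-m_a}
\]
satisfies $y''=\hat Ty$ with $\varepsilon_a=\partial S/\partial t_a$. So $\hat P_a(\hat H)$ annihilates the Bethe vectors, and these form a basis for large $|\mu|$.

The operator $\hat P_a(\hat H)$ is polynomial in $\zeta$ and covariant under $SL_2$, and the conjugates of the elements $\mu h$ are dense among the even elements. Therefore $\hat P_a(\hat H)=0$ for every even $\zeta$. Its matrix elements on $M_\lambda\otimes V$ are polynomials in $\lambda$, and each of them vanishes for all large integers $\lambda$. So the identity holds on $M_\lambda\otimes V$ for every $\lambda$.

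Take $\zeta=\chi F$, so that $\mu=0$. On the quotient of Section 3, the operator $\sum_{a=0}^N\hat H_a=\chi F_\tot$ equals $k$. Eliminating $\hat H_0$ turns $\hat T$ into $T$, which proves (\ref{PH}) for $\delta=0$. For $s=0$ it then follows from (\ref{P}) and continuity in $\lambda$.

Thus $V$ is an ${\cal A}$-module. As $\lambda\to\infty$ we have $t_aH_a/\lambda\to h_a$. For large $\lambda$ there are therefore $D$ distinct joint eigenvalues, and they exhaust the solutions of $P_1=\dots=P_N=0$. For such $\lambda$, every linear combination of the $H_a$ has the same characteristic polynomial on $V$ as the corresponding element has on ${\cal A}$. Both polynomials depend polynomially on $\lambda$, so they always agree.

We conclude that the joint eigenvalues are exactly the solutions $\varepsilon$. The generalized eigenspace $V_\varepsilon$ has the dimension of the local algebra ${\cal A}_\varepsilon$.

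\subsection{Eigenvectors}

Assume that
\begin{equation}\label{cond}
k\ne0\qquad\hbox{or}\qquad2\lambda\notin\mathbb Z .
\end{equation}
We show that at any solution the differentials of $P_1,\dots,P_N$ with respect to $(t_b,\varepsilon_b)$ are linearly independent.

Let $\partial$ be one of these $2N$ partial derivatives. Then
\begin{equation}\label{var}
\partial P_a=\Res_{t_a}y_a^2\,\partial T .
\end{equation}
To see this, put $\tilde y=\sum_{n=0}^{2m}c_nz^{n-m}$. We have $T\tilde y-\tilde y''=P_az^{m-1}+O(z^m)$, so $P_a=\Res\tilde y(T\tilde y-\tilde y'')$. This residue is stationary with respect to $c_1,\dots,c_{2m}$. The variation of $T$ at fixed $z$ is $\partial T+(\partial t_a)T'$. It has at most a simple pole, so $\tilde y^2$ may be replaced by $y_a^2$. Finally, $\Res y_a^2T'=-2\Res y_a'y_a''=0$, which gives (\ref{var}).

Suppose that $\sum_a\kappa_a\,dP_a=0$ for some constants $\kappa_a$. Let $Y$ be the rational function which has the principal part of $\kappa_ay_a^2$ at each $t_a$, has no other pole on the Riemann sphere, and vanishes at $t=0$. Each $Y_a=Y-\kappa_ay_a^2$ is holomorphic at $t_a$.

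The functions $\partial T$ are $O(t^{-2})$ at infinity and have at most a simple pole at $0$. The residue theorem gives $\sum_a\Res_{t_a}Y\partial T=0$, and so $\sum_a\Res_{t_a}Y_a\partial T=0$. Taking for $\partial$ the derivatives in $\varepsilon_b$ and in $t_b$, we find
\begin{equation}\label{two}
Y_b(t_b)=0,\qquad\Res_{t_b}T'Y_b=0 .
\end{equation}

The operator ${\cal D}Y=Y'''-4TY'-2T'Y$ annihilates $y_b^2$, so ${\cal D}Y={\cal D}Y_b$ near $t_b$. By the first condition in (\ref{two}), this function has at most a simple pole. Its residue is $2\Res T'Y_b$, which vanishes by the second condition. In the same way, $Y(0)=0$ shows that ${\cal D}Y$ has at most a simple pole at $0$. At infinity it is $O(t^{-2})$. Hence ${\cal D}Y=0$.

Suppose that $Y\neq0$, and normalize it so that $Y\sim t^{-j}$ at infinity, with $j\ge0$.
\begin{itemize}
\item If $k\ne0$, then ${\cal D}Y\sim4k(2j+1)t^{-j-2}$, a contradiction.
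\item If $k=0$, then $T=(\theta^2-\frac14)t^{-2}+O(t^{-3})$ for some $\theta$, and the leading term of ${\cal D}Y=0$ gives $4\theta^2=(j+1)^2$. The monodromy is trivial at all the $t_a$, so comparison of the exponents at $0$ and $\infty$ gives $\theta\in\pm(\lambda+\frac12)+\mathbb Z$. Then $2\lambda\in\mathbb Z$, contrary to (\ref{cond}).
\end{itemize}
So $Y=0$. Since $y_a^2$ has a pole, all the $\kappa_a$ vanish.

Now let ${\cal B}$ be the smooth space of parameters $(t_1,\dots,t_N,\lambda,\chi,s)$ with $\delta=0$, or $(t_1,\dots,t_N,\lambda,\chi,\delta)$ with $s=0$. Let ${\cal Y}\subset{\cal B}\times\mathbb C^N$ be defined by $P_1=\dots=P_N=0$. By what we have just proved, the local ring ${\cal O}$ of ${\cal Y}$ at a point satisfying (\ref{cond}) is regular, of dimension $\dim{\cal B}$.

By (\ref{PH}), $\mathbb C[{\cal B}]\otimes V$ is a finite module over $\mathbb C[{\cal Y}]$. It is free over $\mathbb C[{\cal B}]$. Local coordinates on ${\cal B}$ therefore form a regular sequence on its localization at our point, which is non-zero by Section 5.1. This localization has depth $\dim{\cal O}$, so it is free over ${\cal O}$ by the Auslander--Buchsbaum formula \cite[Ch.~19]{E}.

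Fixing the parameters again, we see that $V_\varepsilon$ is free over ${\cal A}_\varepsilon$. The two have the same dimension, so the rank is one. Hence $V\cong{\cal A}$ as an ${\cal A}$-module. Each ${\cal A}_\varepsilon$ is a complete intersection and so has a one-dimensional socle \cite[Ch.~21]{E}. Every joint eigenspace is therefore a line.

This line can be written down. Dividing monomial by monomial, write
\[
P_a(X)-P_a(\varepsilon)=\sum_bP_{ab}(X,\varepsilon)(X_b-\varepsilon_b).
\]
Let $\Pi(\varepsilon)$ be the determinant of the matrix of commuting operators $P_{ab}(H,\varepsilon)$, and let $\Pi^{ab}(\varepsilon)$ be its cofactors. By (\ref{PH}) and Cramer's rule, for arbitrary $\varepsilon$,
\begin{equation}\label{off2}
H_b\,\Pi(\varepsilon)=\varepsilon_b\,\Pi(\varepsilon)-\sum_aP_a(\varepsilon)\,\Pi^{ab}(\varepsilon).
\end{equation}
This is an off-shell equation which needs no reference state. Its unwanted terms are proportional to the $P_a$.

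The polynomial $\det P_{ab}(X,\varepsilon)$ is a non-zero multiple of $\prod_aX_a^{2m_a}$, plus terms of lower degree in $X$. It is therefore non-zero in ${\cal A}$, and $\Pi(\varepsilon)\ne0$. When $\varepsilon$ is a solution, the image of $\Pi(\varepsilon)$ is the eigenspace.

For $k\neq0$ we have $T\sim2k/t$ at infinity, as for the Bessel equation in the variable $\sqrt t$. No rational function $\rho$ then satisfies $\rho'+\rho^2=T$. So (\ref{ode}) has no solution of the product form used in Section 5.1, and (\ref{off2}) takes the place of the Bethe ansatz.

\subsection{Reality}

The arguments above apply equally to $sl(2)$ with integer spins $m_a$. One replaces $\Omega$ by $J^z\otimes J^z+\frac12(J^+\otimes J^-+J^-\otimes J^+)$ and $\Phi_n$ by Gaudin's vector $\prod_j\big(\sum_aJ_a^-/(w_j-t_a)\big)|0\rangle$. This vector satisfies (\ref{offper}) with the same function $S$ \cite{G,BF}, and its one-site factor $\prod_j1/x_j$ never vanishes.

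Take the twist $\zeta=qJ^-$ and the quotient by the image of $J^-_\tot-2q$, where $2q^2=k$. Under (\ref{cond}), the induced operators $\tilde H_a$ again give the regular representation of the same algebra ${\cal A}$.

Let $\lambda$ be real, $k\geq0$ and all $t_a>0$. After the conjugation $J_a^\pm\mapsto t_a^{\pm1/2}J_a^\pm$ we have
\begin{multline*}
t_a\tilde H_a=\sum_{b\ne a}\frac{t_aJ_a^zJ_b^z+\frac12\sqrt{t_at_b}\,(J_a^+J_b^-+J_a^-J_b^+)}{t_a-t_b}\\
+\lambda J_a^z-\tfrac12J_a^-J_a^++q\sqrt{t_a}\,(J_a^++J_a^-).
\end{multline*}
These operators are Hermitian. So ${\cal A}$ has no nilpotent elements, and all the solutions $\varepsilon$ are real and simple.

Collecting the three subsections, we obtain the main result of this paper.

\medskip\noindent{\bf Theorem.} {\it Let $K$ be the matrix (\ref{K}) and let the boundary field be given by (\ref{b}). Let the $m_a$ be arbitrary positive integers, let the $z_a$ satisfy (\ref{reg}), and put $k=\chi s^2$.
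\begin{enumerate}
\item The joint eigenvalues of the $G_a$ are exactly the numbers
\[
\dot t_a\varepsilon_a+\frac{\Delta_a\ddot t_a}{2\dot t_a},\qquad a=1,\dots,N,
\]
for which (\ref{ode}) has trivial monodromy at $t_1,\dots,t_N$. The dimension of a generalized eigenspace is the multiplicity of $\varepsilon$ as a solution of $P_1=\dots=P_N=0$.
\item If $k\ne0$ or $2\lambda\notin\mathbb Z$, then $V$ is the regular representation of ${\cal A}$. Every joint eigenspace is one-dimensional, and is the image of $\Gamma\,\Pi(\varepsilon)$.
\item If in addition $\lambda$ is real, $k\ge0$ and all $t_a>0$, then the $G_a$ are simultaneously diagonalizable, with simple joint spectrum and real $\varepsilon_a$.
\end{enumerate}}
\medskip

The condition $t_a>0$ holds, for instance, when the $z_a$ are real and $\alpha\ge-1$.

As an example, take $N=1$, $m_1=1$ and $t_1=1$. In the basis $v,fv,f^2v$,
\[
H_1=\begin{pmatrix}\lambda&s&2s^2\\0&-1&-s\\\chi&0&-\lambda-1\end{pmatrix},\qquad
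\det(\varepsilon-H_1)=(\varepsilon-\lambda)(\varepsilon+1)(\varepsilon+\lambda+1)-k(2\varepsilon+1).
\]
Formula (\ref{Pa}) gives twice this polynomial. For $\chi=s=0$ and $\lambda=0,-\frac12,-1$ there is a two-dimensional eigenspace. So the hypothesis in part 2 cannot be dropped.

\section{The Knizhnik--Zamolodchikov equation}

The KZ system attached to (\ref{G}) is
\begin{equation}\label{KZ}
\kappa\frac{\partial\Psi}{\partial z_a}=\Big(G_a+\frac\kappa2\,(\dot KK^{-1})_a(z_a)\Big)\Psi .
\end{equation}
The last term is absent for a constant $K$-matrix. Since $\dot gg^{-1}=\frac12\dot KK^{-1}$, the substitution $\Psi=\prod_a\dot t_a^{\Delta_a/2\kappa}\,\Gamma\psi$ turns (\ref{KZ}) into
\begin{equation}\label{KZt}
\nabla_a\psi=0,\qquad\nabla_a=\kappa\frac{\partial}{\partial t_a}-H_a .
\end{equation}
For $a\ne b$, the derivative $\partial H_a/\partial t_b=\Omega_{ab}/(t_a-t_b)^2+\delta F_aF_b$ is symmetric in $a$ and $b$. Hence the $\nabla_a$ commute, and the solution space has dimension $D$.

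With $\mu=0$, consider the integrals over twisted cycles
\begin{equation}\label{int}
\psi^{(0)}=\oint e^{S/\kappa}\,[\Phi_n]\;dw_1\cdots dw_n .
\end{equation}
By (\ref{offper}) and (\ref{easy}),
\[
\Big(\kappa\frac\partial{\partial t_a}-H_a^0\Big)e^{S/\kappa}[\Phi_n]=-\kappa\sum_j\frac\partial{\partial w_j}\big(e^{S/\kappa}[\Phi_n^{a,j}]\big).
\]
So $\psi^{(0)}$ solves (\ref{KZt}) for $\chi=\delta=0$.

We show that these integrals span $V$. Fix the $t_a$, and take $\lambda$ such that the on-shell vectors $[\Phi_n]$ span $V$. Iterating (\ref{rec}) shows that the components of $[\Phi_n]\,dw_1\cdots dw_n$ are sums of products of the forms $d\log(w_j-t_a)$ and $d\log(w_j-w_l)$.

We use the theorem of Esnault, Schechtman and Viehweg \cite{ESV}. Suppose that, for every edge of the projective closure of the arrangement, the sum of the exponents of $e^{S/\kappa}$ along the hyperplanes containing that edge is not a positive integer. Then these logarithmic forms, with differential $\kappa^{-1}dS\wedge$, compute the twisted cohomology. The hypothesis excludes only countably many $\kappa$.

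Suppose that a covector $\ell$ annihilates all the integrals. Then each form $\ell([\Phi_n])\,dw_1\cdots dw_n$ is cohomologous to zero, and so equals $dS\wedge\eta$ for a logarithmic form $\eta$. It therefore vanishes at the solutions of (\ref{BE}). Hence $\ell=0$.

It remains to include $\chi$ and $\delta$. The matrix $B=\sum_at_aH_a^0$ does not depend on the $t_a$. The integral (\ref{int}) is homogeneous in the $t_a$ of degree $b_n/\kappa$, where
\[
b_n=\sum_{0\le a<b}m_am_b-n\sum_{a\ge0}m_a+\tfrac12n(n-1).
\]
Consequently $B\psi^{(0)}=b_n\psi^{(0)}$. Excluding another countable set of $\kappa$, put $\psi^{(-1)}=0$ and define
\begin{equation}\label{series}
\psi=\sum_{j\ge0}\psi^{(j)},\qquad(\kappa j+b_n-B)\,\psi^{(j)}=\chi\xi\,\psi^{(j-1)}+\delta\xi^2\psi^{(j-2)}\quad(j\geq1).
\end{equation}
The inverses of the matrices on the left are $O(1/j)$, so the series converges locally uniformly. Its terms are homogeneous of degree $j+b_n/\kappa$.

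The recursion says that $\psi$ is annihilated by ${\cal E}=\sum_bt_b\nabla_b$. Since ${\cal E}$ commutes with $t_a\nabla_a$, the homogeneous terms of $t_a\nabla_a\psi$ obey the same recursion. The first of them is zero, so they all vanish. Thus $\psi$ solves (\ref{KZt}). Independent integrals $\psi^{(0)}$ give independent solutions, as one sees by scaling all the $t_a$ towards zero.

\medskip\noindent{\it Fix $\chi$, $\delta$ and $s$ with $\delta s=0$. For $\lambda$ outside a finite set and $\kappa$ outside a countable set, the functions (\ref{series}) give all the solutions of (\ref{KZ}).}

\subsection{The even boundary fields}

For $s=0$, put $\nu=\lambda+\sum_{a\ge1}m_a-n$. Combining (\ref{dress}) with $\partial p(\xi)/\partial t_a=F_a\,p'(\xi)$, we see that the series sums to
\[
\psi=p_{\nu+\kappa/2}(\xi)\oint e^{S/\kappa}[\Phi_n]\;dw_1\cdots dw_n .
\]
So the solutions are Euler integrals multiplied by the Kummer function (\ref{kummer}) with a shifted index.

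\subsection{The odd boundary fields}

For $s\ne0$ we have $\alpha=\pm1$, so that $t=1/(4\cosh^2u)$ or $t=1/(4\sinh^2u)$. Then
\[
\psi^{(j)}=\chi^j\,(\kappa j+b_n-B)^{-1}\xi\cdots(\kappa+b_n-B)^{-1}\xi\;\psi^{(0)} .
\]
For $\chi=0$ only the Euler integral remains. For $\chi\neq0$ it is multiplied by an entire matrix series of Bessel type.

\section{Conclusion}

We have classified the $osp(1|2)$ Gaudin magnets of the form (\ref{G}) with a non-diagonal $K$-matrix, and solved the non-triangular ones for arbitrary spins. For $\chi s=0$ they have an off-shell Bethe equation, which generically gives a basis of eigenvectors. For $\chi s\ne0$ the odd boundary field produces an irregular singularity, and the eigenvectors are given by (\ref{off2}). In both cases the spectrum is described by the single differential equation (\ref{ode}), and for generic $\lambda$ and $\kappa$ all the KZ solutions are obtained.

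We have worked throughout with the classical reflection equation. We have not derived (\ref{G}) from an expansion in $\eta$ of the quantum $K$-matrices of \cite{LS2}, and we make no claim about the vertex model at finite $\eta$. Limits in which odd entries of $K$ survive in the two-site terms would fall outside (\ref{G}). It would be interesting to treat them, to find a purely integral form of the solutions of Section 6.2, and to extend the results to $osp(1|2n)$.

\appendix

\section{The reflection equation}

\subsection*{The $K$-matrices}

By the symmetries of (\ref{RE}), we may assume that the entry $k_{12}$ of $K$ is not identically zero. Fix a generic $v$, and put $x'=e^{2v}$, $c_\pm=\coth(u\pm v)$, $\tau=\diag(1,-1)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

The odd-odd parts of $r(u)$ and $r_{21}(u)$ have the coefficient matrices $(\coth u-\tau)J$ and $(\coth u+\tau)J$. Since $JK^T=K^{-1}J$, the odd-odd part of (\ref{RE}) reads
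\[
\big[c_--\tau+K(u)(c_++\tau)\big]K(v)=c_+-\tau+K(u)(c_-+\tau).
\]
Solving for $K(u)$, we get
\[
K(u)=\diag(1,x)\,(X+xY)(xX+Y)^{-1}\diag(x^{-1},1),
\]
where
\[
X=\diag(x',1)K(v)-x'\diag(1,x'),\qquad Y=\diag(1,x')-x'\diag(x',1)K(v).
\]
The matrix $xX+Y$ is invertible at $x=x'$, and hence for generic $x$.

The condition $\det K=1$ gives $\det X=\det Y=:d$. Put $Z=X\,{\rm adj}\,Y$, so that $\det Z=d^2$. Then
\begin{equation}\label{KZmat}
K(u)=\frac{1}{d(x^2+1)+x\,{\rm tr}Z}
\begin{pmatrix}Z_{11}x^{-1}+2d+Z_{22}x&(1-x^2)Z_{12}\\(1-x^2)Z_{21}&Z_{22}x+2dx^2+Z_{11}x^3\end{pmatrix}.
\end{equation}

Next evaluate the even-even part of (\ref{RE}) in $\mathbb C^2\otimes\mathbb C^2$, and multiply it on the right by $K_1(u)K_2(v)$. The matrix element between $\langle11|$ and $|12\rangle$ gives
\[
(c_-+c_+)\,k_{11}(u)k_{12}(v)=k_{12}(u)\big[(c_--1)k_{11}(v)-(c_+-1)k_{22}(v)\big].
\]
It follows that $(x^2-1)k_{11}(u)/k_{12}(u)$ is a polynomial in $x$. Comparison with (\ref{KZmat}) gives $Z_{11}=0$, and so $Z_{12}Z_{21}=-d^2$.

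If $d\ne0$, we normalize $d=1$, put $Z_{22}=2\alpha$, and make $Z_{12}=-1$ by a diagonal conjugation. This gives (\ref{K}). If $d=0$, then $Z_{21}=0$, and the symmetry ${\sf w}$ brings $K$ to the form (\ref{Ktr}).

\subsection*{The boundary fields}

Write $b=\sum_cb_c\,c$, using $t$ as a local coordinate. The operators $H_a$ commute for $b=0$, by Section 3.2. Take $N=2$ and the fundamental representation, which is faithful. The condition $[H_1,H_2]=0$ becomes the following identity in $\g\otimes\g$:
\begin{multline*}
\frac{[\Omega,\,1\otimes(b(t')-b(t))]}{t-t'}-\frac{[\Omega^+,1\otimes b(t')]}{t}+\frac{[\Omega^-,b(t)\otimes1]}{t'}\\
+\delta\big[F\otimes F,\;t'\,1\otimes b(t')-t\,b(t)\otimes1\big]+2\,b^{\rm odd}(t)\otimes b^{\rm odd}(t')=0 .
\end{multline*}
Put $\nabla b_c=(b_c(t')-b_c(t))/(t-t')$. Taken in order, the components give
\[
\begin{array}{lll}
h\otimes f:&\nabla b_f=0,&b_f\ \hbox{is constant},\\
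e\otimes F:&b_f/t=0,&b_f=0,\\
h\otimes e:&\nabla b_e=b_e(t)/t',&b_e=s/t,\\
F\otimes f:&\delta t'b_e(t')=0,&\delta s=0,\\
h\otimes E:&\nabla b_E=b_E(t)/t',&tb_E\ \hbox{is constant},\\
e\otimes e:&(tb_E+2s^2)/(tt')=0,\quad&b_E=-2s^2/t,\\
e\otimes f:&\nabla b_h=b_h(t')/t,&tb_h\ \hbox{is constant},\\
h\otimes F:&\nabla b_F=0,&b_F\ \hbox{is constant}.
\end{array}
\]
This is (\ref{b}).

For the triangular solution, the second, third and fourth terms of the identity are replaced by
\[
\beta[F\otimes h,\,1\otimes b(t')]-\beta[h\otimes F,\,b(t)\otimes1].
\]
The components $h\otimes c$ with $c\neq h$ show that these $b_c$ are constant. The components $F\otimes e$ and $F\otimes f$ then give $b_e=b_f=0$. Finally, $e\otimes f$ shows that $b_h$ is constant, and $F\otimes E$ gives $b_E=0$.

\section{The one-site Pfaffian}

Let $1\le n\le2m$. Distinct non-zero numbers $x_1,\dots,x_n$ solve (\ref{one}), with $m_a=m$, if and only if they are the zeros of a polynomial $Q$ of degree $n$ satisfying
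\[
xQ''-2(x+m)Q'+2nQ=0 .
\]
The recursion for the coefficients shows that $Q$ is unique up to a factor, and that $Q={}_1F_1(-n;-2m;2x)$. Since $Q(0)\ne0$, its zeros are ordinary points of the equation and are therefore simple.

We prove that $W$ is non-singular at these zeros. The method is to represent it by a differential operator, as in the work on zeros of classical polynomials in \cite{Cal}.

Let $(c_1,\dots,c_n)$ be a null vector of $W$, with an extra component $c_0$ when $n$ is odd. Put $\sigma=\sum_{l\geq1}c_l$. For even $n$ we set $c_0=0$. For odd $n$, the last row of $W$ gives $\sigma=0$.

Define a polynomial $U$ by $U/Q=\sum_{l\geq1}c_l/(x-x_l)$, and let $LU=2xU'-(2x+2m-1)U$. At $x_j$ we have $Q''/2Q'=1+m/x_j$. Hence
\[
\sum_{l\neq j}\frac{x_j+x_l}{x_j-x_l}\,c_l=\frac{(LU)(x_j)}{Q'(x_j)}-\sigma .
\]
So $LU-(\sigma-c_0)Q'$ vanishes at all the zeros of $Q$. Comparing leading coefficients, we find
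\begin{equation}\label{LU}
LU=(\sigma-c_0)Q'-2\sigma Q .
\end{equation}

The linear functional defined by $\ell(x^i)=(\frac12-m)_i$ annihilates the image of $L$. Treating $m$ as an indeterminate, we have
\[
Q'=\frac nm\,{}_1F_1(1-n;1-2m;2x),\qquad Q'-2Q=\frac{n-2m}m\,{}_1F_1(-n;1-2m;2x).
\]
The classical summation ${}_2F_1(-2i,a;2a;2)=(\frac12)_i/(a+\frac12)_i$, with $a=\frac12-m$, now gives
\[
\ell(Q')\big|_{n=2j-1}=\ell(Q'-2Q)\big|_{n=2j}=-\frac{2\,(\frac12)_j}{(-m)_j}.
\]
These identities are rational in $m$ and regular at every integer $m\ge j$, where the right side is non-zero.

Applying $\ell$ to (\ref{LU}), we get $\sigma=c_0=0$ for either parity of $n$. Then $LU=0$. Since $L$ raises the degree, $U=0$. So $W$ is non-singular and $\omega\ne0$.

\begin{thebibliography}{99}
\bibitem{G} M. Gaudin, J. Physique 37 (1976) 1087.
\bibitem{KZ} V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B247 (1984) 83.
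\bibitem{BF} H. M. Babujian and R. Flume, Mod. Phys. Lett. A9 (1994) 2029.
\bibitem{SV} V. Schechtman and A. Varchenko, Invent. Math. 106 (1991) 139.
\bibitem{LSU} A. Lima-Santos and W. Utiel, Nucl. Phys. B600 (2001) 512.
\bibitem{KM} P. P. Kulish and N. Manojlovi\'c, J. Math. Phys. 42 (2001) 4757, nlin/0103010.
\bibitem{Z} A. M. Zeitlin, {\it Superopers on supercurves}, arXiv:1311.5997.
\bibitem{LM} K. Lu and E. Mukhin, {\it Bethe ansatz equations for orthosymplectic Lie superalgebras and self-dual superspaces}, arXiv:2103.16729.
\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, J. Amer. Math. Soc. 22 (2009) 909.
\bibitem{FFR} B. Feigin, E. Frenkel and L. Rybnikov, Duke Math. J. 155 (2010) 337.
\bibitem{CCL} B. Cao, W. K. Cheong and N. Lam, arXiv:2609.14176.
\bibitem{Sk} E. K. Sklyanin, J. Phys. A21 (1988) 2375.
\bibitem{Hi} K. Hikami, J. Phys. A28 (1995) 4997.
\bibitem{Skr} T. Skrypnyk, J. Math. Phys. 48 (2007) 113521; J. Stat. Mech. (2010) P06028.
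\bibitem{YZG} W.-L. Yang, Y.-Z. Zhang and M. D. Gould, hep-th/0411048.
\bibitem{Cr} N. Cramp\'e, {\it Algebraic Bethe ansatz for the XXZ Gaudin models with generic boundary}, arXiv:1710.08490.
\bibitem{Hao} K. Hao, J. Cao, G.-L. Li, W.-L. Yang, K. Shi and Y. Wang, JHEP 06 (2014) 128.
\bibitem{Xu} X. Xu, P. Sun, X. Zhang, J. Cao and T. Yang, arXiv:2412.04761.
\bibitem{LIL} I. Lukyanenko, P. Isaac and J. Links, arXiv:1405.7451.
\bibitem{LS} A. Lima-Santos, {\it $osp(1|2)$ off-shell Bethe ansatz equation with boundary terms}, nlin/0610054.
\bibitem{LS2} A. Lima-Santos, Nucl. Phys. B558 (1999) 637, solv-int/9906003.
\bibitem{CMS} N. Cirilo-Ant\'onio, N. Manojlovi\'c and A. Stolin, arXiv:1002.4951.
\bibitem{E} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{ESV} H. Esnault, V. Schechtman and E. Viehweg, Invent. Math. 109 (1992) 557.
\bibitem{Cal} S. Ahmed, M. Bruschi, F. Calogero, M. A. Olshanetsky and A. M. Perelomov, Nuovo Cimento B49 (1979) 173.
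\end{thebibliography}

\end{document}
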